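\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Riesz transforms and the Polyak--\L ojasiewicz inequality]
{The Riesz transform with a background charge and a global Polyak--\L ojasiewicz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Coulomb and Riesz discrepancies between a probability density $\mu$ and a target $\nu$. On a closed manifold, we prove that the Coulomb discrepancy to a bounded target satisfies a global Polyak--\L ojasiewicz inequality in Wasserstein space if and only if the target is bounded away from zero. The target may be merely measurable, and $\mu$ may vanish on an arbitrary set. On the torus we obtain the same inequality for every Riesz kernel more singular than the Coulomb kernel and every positive Lipschitz target.

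As an application, the gradient flows converge exponentially. In the Coulomb case, so does the proximal scheme, for every step size.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth Riemannian manifold of dimension $d\geq2$, with volume measure $dx$ normalized to have mass one. Put $\cL=(-\Delta)^s$, where either $s=1$, or $0<s<1$ and $M=\mathbf{T}^d$. Fix a probability density $\nu$, the \emph{target}. For a probability density $\mu$, let $u$ be the mean zero solution of $\cL u=\mu-\nu$, and set
$$
E(\mu)=\frac12\int_M u\,(\mu-\nu)\,dx,\qquad I(\mu)=\int_M|\nabla u|^2\mu\,dx.
$$
The energy $E$ is the Coulomb ($s=1$) or Riesz ($s<1$) \emph{discrepancy}. It is dissipated at the rate $I$ along its Wasserstein gradient flow
\begin{equation}\label{flow}
\partial_t\mu=\Div(\mu\nabla u).
\end{equation}
We are concerned with the \emph{Polyak--\L ojasiewicz inequality}
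\begin{equation}\label{PL}
I(\mu)\geq2\lambda E(\mu),
\end{equation}
where $\lambda>0$ is to be independent of $\mu$. Our main result identifies the bounded targets for which it holds.

\begin{thm}\label{thm1}
Let $s=1$, and let $\nu$ be bounded. If $0<a\leq\nu\leq b$ almost everywhere, then \eqref{PL} holds for all bounded probability densities $\mu$, with
\begin{equation}\label{rate}
\lambda=a\exp\bigl(-C(b/a)^{4d+6}\bigr)
\end{equation}
and $C$ depending only on $M$. Conversely, if \eqref{PL} holds for all such $\mu$, then $\nu\geq\lambda$ almost everywhere.
\end{thm}

For the more singular kernels we ask for some regularity of the target.

\begin{thm}\label{thm2}
Let $0<s<1$ and $M=\mathbf{T}^d$. Suppose that $\nu\geq a>0$ and that $\nu$ is Lipschitz with $|\nabla\nu|\leq L$. There is $\lambda=\lambda(d,s,a,L)>0$ such that \eqref{PL} holds for all bounded probability densities $\mu$ with $\nabla u\in L^2$.
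\end{thm}

The range $s\leq1$ cannot be enlarged. If $s>1$ and $a\leq\nu\leq b$, then the densities $\mu=\nu+a\cos(2\pi kx_1)$ satisfy $I(\mu)\leq Ck^{2-2s}E(\mu)$. In Section \ref{flowsec} we deduce exponential convergence for \eqref{flow}. For $s=1$ we also extend \eqref{PL} to all measures of finite energy, with the squared metric slope in place of $I$.

Gradient flows of discrepancies were proposed in \cite{AKSG} as a way of transporting a distribution to a prescribed target. Without the background $\nu$, equation \eqref{flow} is the vortex model of \cite{LZ} when $s=1$, and the porous medium equation with fractional pressure of \cite{CV} when $s<1$. The usual route to an inequality like \eqref{PL} is displacement convexity. It is available for confined Riesz energies on the line \cite{CHSV}, but not in the present setting.

When $s=1$, one trivially has \eqref{PL} with $\lambda=\inf\mu$. Boufad\`ene and Vialard \cite{BV} proved exponential convergence on closed manifolds when $\log\mu(0)$ and $\log\nu$ are H\"older continuous, a situation in which $\inf\mu$ stays positive along the flow. Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} treated bounded data on the torus. The closest work known to us is that of Chodron de Courcel and Rosenzweig \cite{CR}. They obtain a global inequality on the torus for \emph{nearly uniform} targets. For general bounded positive targets they obtain exponential decay from a defective form of \eqref{PL}. They also show that the inequality can fail when the target vanishes, and that $\lambda$ cannot depend on $a$ alone. (Our description of \cite{BV,CCCF,CR} is from memory, and none of their results is used below.) Obstructions to \eqref{PL} for smoother kernels, and on the whole space, are given by Rosenzweig, Slep\v{c}ev and Wang \cite{RSW}. To our knowledge, the global inequality was open for general bounded positive targets when $s=1$, and for non-constant targets when $s<1$.

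The difficulty is that $I(\mu)$ sees nothing of the region where $\mu$ vanishes, while this region may carry most of the energy. Locally, $\nabla u$ is the $(d+1-2s)$-dimensional Riesz transform of $\mu-\nu$, so \eqref{PL} is a lower bound for a Riesz transform in $L^2(\mu)$. A method for proving such bounds was introduced by Eiderman, Nazarov and Volberg \cite{ENV}, and made quantitative by Jaye, Nazarov and Volberg \cite[Section 6]{JNV}. One replaces the measure by an extremal one, carries an inequality from its support to the whole space by a maximum principle, and tests the outcome against a function $\Psi$ adapted to the relevant scales.

We follow this scheme, with two changes. First, there is no Cantor structure here, so we use a whole family of extremal measures, one for each value of the mass. Second, the background destroys the harmonicity of $\nabla u$ off the support, and contributes an error as large as the main term. When $s=1$ we spread the transition region of $\Psi$ over many scales to defeat this error. This is the source of the exponential in \eqref{rate}, which we do not expect to be sharp. When $s<1$ we use a compactness argument, and the constant in Theorem \ref{thm2} is not effective. We do not know whether that theorem holds for rough targets.

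\subsection{The plan of the paper}
Section \ref{prelim} contains the preliminaries. In Section \ref{l2sec} we state three propositions and derive both theorems from them. The propositions are proved, independently of one another, in Sections \ref{extsec}, \ref{roughsec} and \ref{rieszsec}. Section \ref{flowsec} treats the gradient flow.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Unless otherwise stated, $C$ and $c$ are positive constants depending only on $M$ and $s$. Integrals are taken over $M$ with respect to $dx$, and $\|\cdot\|$ is the norm of $L^2(dx)$. The volume of a set $S$ is $|S|$.

We write $H=H^s(M)$, $\cE(\varphi,\psi)=\int\varphi\,\cL\psi$ and $\cE(\varphi)=\cE(\varphi,\varphi)$. Thus $2E(\mu)=\cE(u)$. The inverse of $\cL$ on functions of mean zero has an integrable kernel. For $s=1$, the gradient of this kernel is bounded by $C\dist(x,y)^{1-d}$, see \cite[Theorem 4.13]{Aub}.

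\subsection{The maximum principle}
Since $s\leq1$, the form $\cE$ is a regular Dirichlet form. For an open set $D$, let $H_0(D)$ be the closure of $C_c^\infty(D)$ in $H$. We use the following standard facts \cite{FOT}. The bounded elements of $H$ form an algebra. A continuous element of $H$ that vanishes off $D$ lies in $H_0(D)$. If $\varphi\in H$ and $|\varphi|\leq\psi$ for some $\psi\in H_0(D)$, then $\varphi\in H_0(D)$.

Call $D$ \emph{admissible} if it is open and $|M\setminus D|>0$. Then $\cE$ is coercive on $H_0(D)$. For $f\in L^2$, the Green potential $G_Df\in H_0(D)$ is defined by
$$
\cE(G_Df,\psi)=\int f\psi\quad\text{for all }\psi\in H_0(D).
$$
For $\varphi\in H$, the harmonic extension $P_D\varphi$ is defined by requiring that $\varphi-P_D\varphi\in H_0(D)$ and that $\cE(P_D\varphi,\psi)=0$ for all $\psi\in H_0(D)$. On vector valued functions these operators act componentwise. By the maximum principle, both preserve order, and $P_D1=1$. If $\cL\varphi=f$ in $D$, then $\varphi=P_D\varphi+G_Df$. Testing the equation for $G_Df$ against $\varphi-P_D\varphi$ gives
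\begin{equation}\label{bal}
\int(P_D\varphi)f=\int\varphi f-\cE(G_Df,\varphi).
\end{equation}

The next lemma is Jensen's inequality. It is proved by the Legendre transform device used for the maximum principle in \cite{ENV,JNV}.

\begin{lem}\label{maxp}
If $\varphi$ is a bounded $\mathbf{R}^k$-valued function with components in $H$, then $P_D(|\varphi|^2)\geq|P_D\varphi|^2$ almost everywhere.
\end{lem}

\begin{proof}
For $e\in\mathbf{Q}^k$ we have $|\varphi|^2\geq2e\cdot\varphi-|e|^2$. Apply $P_D$, and take the supremum over $e$.
\end{proof}

\subsection{Components of the gradient}
Fix smooth vector fields $X_1,\dots,X_k$ such that $\sum_j\langle X_j,\xi\rangle^2=|\xi|^2$ for all tangent vectors $\xi$. They are obtained from local orthonormal frames and a partition of unity of the form $\sum\chi_i^2=1$. On $\mathbf{T}^d$ we take the coordinate fields. Put $\bX v=(X_1v,\dots,X_kv)$, so that $|\bX v|=|\nabla v|$.

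For a smooth field $X$, the Bochner formula and an integration by parts give
\begin{equation}\label{comm}
\begin{split}
\int\nabla(Xv)\cdot\nabla\varphi=\int\Delta v\,\Div(\varphi X)&+2\int\langle\nabla_{\nabla\varphi}X,\nabla v\rangle\\
&+\int\varphi\,\langle\operatorname{tr}\nabla^2X-\operatorname{Ric}X,\nabla v\rangle.
\end{split}
\end{equation}
By density, this holds for all $v\in H^2$ and $\varphi\in H^1$.

\section{The $L^2(\mu)$ estimates}\label{l2sec}

\subsection{Reduction to three propositions}
The first proposition replaces the weight $\mu$ by the weight $\nu$. The price is that the field must be replaced by its harmonic extensions into a family of open sets, over whose geometry we have no control.

\begin{prop}\label{prop1}
Let $\mu$ and $\nu$ be bounded probability densities with $\nu>0$. If $s<1$, assume that they are smooth. For each $m\in(0,1)$ there are an admissible set $D_m$ and a function $u_m\in H^1$, with $\cL u_m\in L^\infty$ and $\bX u_m\in H$, such that

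\textup{(i)} $\cL u_m\geq-m\nu$ on $M$, with equality in $D_m$;

\textup{(ii)} $\cE(u_m)\geq m^2\cE(u)$;

\textup{(iii)} $I(\mu)\geq\int_0^1\sigma(m)\,dm$, where $\sigma$ is a measurable function with
$$
\sigma(m)\geq\int|P_{D_m}\bX u_m|^2\,\nu.
$$
\end{prop}

The other two propositions say that harmonic extension retains a fixed portion of the field, whatever the open set may be. The first of them is the main step of the paper.

\begin{prop}\label{prop2}
Let $s=1$ and $\Lambda\geq1$, and let $D$ be admissible. Suppose that $\Delta v\in L^\infty$, that $\Delta v\leq\Lambda$ on $M$, and that $\Delta v\geq1$ in $D$. Then
$$
\|\nabla v\|^2\leq\exp(C\Lambda^{4d+6})\,\|P_D\bX v\|^2.
$$
\end{prop}

\begin{prop}\label{prop3}
Let $s<1$, let $\nu$ be as in Theorem \ref{thm2}, and let $D\subset\mathbf{T}^d$ be admissible. Suppose that $v\in H^1$, $\nabla v\in H$, and $\cL v=-\kappa\nu$ in $D$ for some $\kappa>0$. Then
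$$
\|\nabla v\|^2\leq K\|P_D\nabla v\|^2,
$$
where $K$ depends only on $d$, $s$, $a$ and $L$.
\end{prop}

We first show how the theorems follow.

\begin{proof}[Proof of the inequality in Theorem \ref{thm1}]
By (i), the function $v=u_m/(ma)$ satisfies the hypotheses of Proposition \ref{prop2} with $\Lambda=b/a$. Writing $K=\exp(C\Lambda^{4d+6})$, we obtain from (iii) and (ii) that
\begin{equation}\label{chain}
I(\mu)\geq\frac aK\int_0^1m^2\cE(u)\,dm=\frac{a}{3K}\cdot2E(\mu).
\end{equation}
The factor $3$ is absorbed by increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
On $\mathbf{T}^d=\mathbf{R}^d/\mathbf{Z}^d$ we have $\cE(v)\leq\|\nabla v\|^2$. For smooth $\mu$ and $\nu$, Propositions \ref{prop1} and \ref{prop3} therefore give \eqref{chain} again. In general, mollify both densities. This preserves the bounds $\nu\geq a$ and $|\nabla\nu|\leq L$. The mollifications of $u$ converge in $H^1$, and those of $\mu$ converge boundedly almost everywhere, so both sides of \eqref{PL} converge.
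\end{proof}

\subsection{The necessity of the lower bound}
Let $s=1$, and suppose that \eqref{PL} holds for a bounded target $\nu$. In this subsection constants may depend on $\sup\nu$. Fix a Lebesgue point $x_0$ of $\nu$. Let $\beta_\varepsilon$ be the normalized indicator function of $B(x_0,\varepsilon)$, and solve $-\Delta\psi=\beta_\varepsilon-\nu$. Apply \eqref{PL} to $\mu=(1-\delta)\nu+\delta\beta_\varepsilon$, divide by $\delta^2$, and let $\delta\to0$. The result is
\begin{equation}\label{lin}
\int|\nabla\psi|^2\nu\geq\lambda\int|\nabla\psi|^2.
\end{equation}

Put $\omega_\varepsilon=(\varepsilon+\dist(\cdot,x_0))^{2-2d}$. The kernel bound gives $|\nabla\psi|^2\leq C\omega_\varepsilon$. The flux of $-\nabla\psi$ through $\partial B(x_0,R)$ is at least $1/2$ for $\varepsilon\leq R\leq c$. Hence, for small $\varepsilon$,
$$
\int|\nabla\psi|^2\geq c\int_\varepsilon^cR^{1-d}\,dR\geq c\int\omega_\varepsilon.
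$$
As $d\geq2$, the last integral tends to infinity, and $\omega_\varepsilon/\int\omega_\varepsilon$ is a radially decreasing approximate identity. Consequently $\int\omega_\varepsilon|\nu-\nu(x_0)|=o(\int\omega_\varepsilon)$, and \eqref{lin} yields $\nu(x_0)\geq\lambda$. This completes the proof of Theorem \ref{thm1}.

The same estimates show that $\lambda$ must depend on $b$. Take $\nu=\frac12+\frac12\beta_\varepsilon$, and let $\mu$ be uniform on the complement of a fixed small ball centred at $x_0$. As $\varepsilon\to0$, the dissipation stays bounded while the energy tends to infinity.

\section{An extremal problem}\label{extsec}

In this section we prove Proposition \ref{prop1}. The measures constructed below are partial balayages in the sense of \cite{GR}. Formula \eqref{layers} is an analogue of the decomposition of Buyarov and Rakhmanov \cite{BR}.

\subsection{The minimizers}
For $m\in(0,1]$ put $f_m=\mu-(1-m)\nu$. Let $w_m$ minimize
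\begin{equation}\label{func}
\frac12\cE(w)+\int f_mw\quad\text{among all }w\in H\text{ with }w\geq0.
\end{equation}
Since $\int f_m=m>0$, the functional is coercive on this cone, so a minimizer exists. Clearly $w_1=0$. The first variation shows that $\mu_m=\cL w_m+f_m$ is a nonnegative measure of mass $m$ with $\int w_m\,d\mu_m=0$. Among measures of this mass, it is the nearest to $f_m$ in the energy norm.

\begin{lem}\label{LS}
The measure $\mu_m$ has a density, and $0\leq\mu_m\leq\mu$.
\end{lem}

\begin{proof}
This is the Lewy--Stampacchia inequality. Write $f_m=f_+-f_-$, and consider $J(w)=\frac12\cE(w)+\int f_+w_+-\int f_-w$ on $H$. It agrees with \eqref{func} when $w\geq0$, and $J(w_+)\leq J(w)$. Hence $w_m$ minimizes $J$ on all of $H$. Comparing $w_m$ with $w_m-\varepsilon\varphi$, where $\varphi\geq0$, gives $\cL w_m\leq f_-$. Thus $\mu_m\leq f_+\leq\mu$.
\end{proof}

It follows that $\cL w_m$ is bounded, so $w_m$ is continuous. The set $D_m=\{w_m>0\}$ is open, and $\mu_m=0$ almost everywhere in it. Since $\int\mu_m>0$, the set $D_m$ is admissible. Define $u_m=u+w_m$. Then
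$$
\cL u_m=\mu_m-m\nu,
$$
which is (i). Moreover,
$$
\cE(u_m-u,\,u_m-mu)=\int w_m(\mu_m-m\mu)\leq0.
$$
With $p=\cE(u_m)^{1/2}$ and $q=\cE(u)^{1/2}$, the Cauchy--Schwarz inequality gives $(p-q)(p-mq)\leq0$. Therefore $p\geq mq$, which is (ii).

The next lemma says that the field is unchanged on the support of $\mu_m$.

\begin{lem}\label{same}
The components of $\bX w_m$ belong to $H_0(D_m)$.
\end{lem}

\begin{proof}
If $s=1$, then $w_m\in W^{2,p}$ for all finite $p$. Thus $\bX w_m$ is continuous and lies in $H$. It vanishes off $D_m$, where $w_m$ attains its minimum.

Let $s<1$, and write $\delta_hw=w(\cdot+h)-w$. Since $w_m\geq0$, $\mu_m\geq0$ and $w_m\mu_m=0$, we have $\int\delta_hw_m\,\delta_h\mu_m\leq0$. Hence
$$
\cE(\delta_hw_m)\leq-\int\delta_hw_m\,\delta_hf_m.
$$
As $f_m$ is smooth and $\delta_hw_m$ has mean zero, the quotients $\delta_hw_m/|h|$ are bounded in $H$. So $\nabla w_m\in H$. The negative part of $\delta_hw_m$ is at most $w_m$, and therefore lies in $H_0(D_m)$. Passing to a weak limit, we get $(\partial_ew_m)_-\in H_0(D_m)$ for every direction $e$. It remains to use both $e$ and $-e$.
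\end{proof}

\subsection{Variation of the mass}
Put $g_m=G_{D_m}\nu$.

\begin{lem}\label{sandwich}
If $0<m<m'\leq1$, then $D_{m'}\subset D_m$ and
$$
(m'-m)g_{m'}\leq w_m-w_{m'}\leq(m'-m)g_m.
$$
\end{lem}

\begin{proof}
Let $z=w_m-w_{m'}$ and $\delta=m'-m$. Then $\cL z=\mu_m-\mu_{m'}+\delta\nu$. On the set where $z<0$ we have $w_{m'}>0$, and so $\mu_{m'}=0$. Therefore
$$
0\geq\cE(z,z_-)\geq\delta\int\nu z_-,
$$
which shows that $z\geq0$ and $D_{m'}\subset D_m$.

In $D_{m'}$ we have $\cL z=\delta\nu$, whence $z=P_{D_{m'}}z+\delta g_{m'}\geq\delta g_{m'}$. On the other hand, $z$ is continuous and vanishes off $D_m$. Thus $z=G_{D_m}(\delta\nu-\mu_{m'})\leq\delta g_m$.
\end{proof}

\subsection{The conclusion of the proof of Proposition \ref{prop1}}
By Lemma \ref{sandwich}, the functions $g_m$ decrease with $m$. Summing its inequalities over fine partitions gives $w_m=\int_m^1g_r\,dr$. Hence
$$
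\cE(w_m,\varphi)=\int_m^1\cE(g_r,\varphi)\,dr
$$
for smooth $\varphi$. This extends to all $\varphi\in H$, because $\cE(g_r)=\int g_r\nu\leq\int g_m\nu$ for $r\geq m$. Since $\mu-\mu_m=(1-m)\nu-\cL w_m$, it follows from \eqref{bal} that
\begin{equation}\label{layers}
\int\varphi\,(\mu-\mu_m)=\int_m^1\Bigl(\int(P_{D_r}\varphi)\,\nu\Bigr)dr.
\end{equation}

The function $\bX u$ is bounded and lies in $H$, so we may take $\varphi=|\bX u|^2$. Let $\sigma(r)\geq0$ be the inner integral on the right. Letting $m\to0$, we obtain $I(\mu)\geq\int_0^1\sigma(r)\,dr$. Finally, Lemmas \ref{maxp} and \ref{same} give
$$
P_{D_r}(|\bX u|^2)\geq|P_{D_r}\bX u|^2=|P_{D_r}\bX u_r|^2.
$$
This proves (iii). \qed

\section{The proof of Proposition \ref{prop2}}\label{roughsec}

Throughout this section $s=1$. We may assume that $D\neq\varnothing$. Set
$$
F=P_D\bX v,\qquad N=\bX v-F\in H_0(D).
$$
Since $|\Delta v|\leq\Lambda$ in $D$, identity \eqref{comm} shows that
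\begin{equation}\label{Neq}
\int\nabla N\cdot\nabla\varphi\leq C\int(\Lambda+|\nabla v|)(|\varphi|+|\nabla\varphi|)
\end{equation}
for every $\mathbf{R}^k$-valued $\varphi\in H_0(D)$.

The idea is as follows. Because $\Delta v\geq1$ in $D$, a definite flux of $\nabla v$ must leave $D$. The part $N$ vanishes on $\partial D$ and should carry none of it. Since $\partial D$ is arbitrary, we shall measure the flux across the level sets of the torsion function.

\subsection{The torsion function and its envelope}
Let $\tau=G_D1$ and
$$
T=\int\tau=\|\nabla\tau\|^2.
$$
The function $\tau$ is smooth and positive in $D$, and we take it to be zero elsewhere. For $\eta\in(0,\frac12]$, define
$$
\ell(x)=\sup_{y\in D}\bigl(\sqrt{\tau(y)}-\eta\dist(x,y)\bigr)_+.
$$
This plays the role of a slowly varying local length scale for $D$. Once $\tau$ is known to be bounded, we have $|\nabla\ell|\leq\eta$ and $\tau\leq\ell^2\leq\sup\tau$.

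\begin{lem}\label{torsion}
The following statements hold.

\textup{(i)} $\int_D\varphi^2/\tau\leq\|\nabla\varphi\|^2$ for all $\varphi\in H_0(D)$.

\textup{(ii)} $\sup\tau\leq C(1+T)$. If $\sup\tau>\tau_0>0$, then $T\geq c(M,\tau_0)>0$.

\textup{(iii)} $\int\ell^2\leq C_1\eta^{-2d}T$, where $C_1\geq1$ depends only on $M$.
\end{lem}

\begin{proof}
For $\varphi\in C_c^\infty(D)$ we have
$$
\int\frac{\varphi^2}{\tau}=\int\nabla\tau\cdot\nabla\frac{\varphi^2}{\tau}
=\int\Bigl(2\frac{\varphi}{\tau}\nabla\tau\cdot\nabla\varphi-\frac{\varphi^2}{\tau^2}|\nabla\tau|^2\Bigr)\leq\|\nabla\varphi\|^2.
$$
Fatou's lemma gives (i) in general.

By \eqref{bal} with $f=1$, we have $-\Delta\tau\leq1$ weakly on all of $M$. The local maximum estimate for subsolutions \cite[Theorem 4.1]{HL}, with exponent $1/2$, provides $C_0$ and $R_0$ such that
$$
\sqrt{\tau(y)}\leq\frac{C_0}{|B(y,R)|}\int_{B(y,R)}\sqrt\tau+C_0R
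$$
for $y\in D$ and $R\leq R_0$. Choosing $R=R(y)=\min\bigl(R_0,\sqrt{\tau(y)}/(2C_0)\bigr)$, we get
\begin{equation}\label{mean}
\sqrt{\tau(y)}\leq\frac{2C_0}{|B(y,R(y))|}\int_{B(y,R(y))}\sqrt\tau.
\end{equation}
In particular $T\geq cR(y)^d\tau(y)$, which implies both parts of (ii).

If $\eta\dist(x,y)<\sqrt{\tau(y)}$, then $B(y,R(y))\subset B(x,CR(y)/\eta)$. When $R(y)=R_0$ this holds because $M$ is bounded. Hence \eqref{mean} shows that $\ell\leq C\eta^{-d}\mathcal{M}(\sqrt\tau)$, where $\mathcal{M}$ is the Hardy--Littlewood maximal operator. The $L^2$ bound for $\mathcal{M}$ yields (iii).
\end{proof}

\subsection{Estimates for $N$}
We need one unweighted and one weighted bound.

\begin{lem}\label{crude}
We have $\sqrt T\leq\|\nabla v\|\leq C(\Lambda+\|F\|)$.
\end{lem}

\begin{proof}
The first inequality follows from
$$
T\leq\int\tau\Delta v=-\int\nabla\tau\cdot\nabla v\leq\sqrt T\,\|\nabla v\|.
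$$
For the second, take $\varphi=N$ in \eqref{Neq}. This gives $\|\nabla N\|\leq C(\Lambda+\|F\|+\|N\|)$. By Rellich's theorem, $\|N\|\leq\delta\|\nabla N\|+C(\delta)\|N\|_{L^1}$ for every $\delta>0$. Choosing $\delta$ small, we obtain
$$
\|N\|\leq C(\Lambda+\|F\|+\|N\|_{L^1}).
$$
Since $\Delta v\leq\Lambda$ and $\int\Delta v=0$, we have $\|\Delta v\|_{L^1}\leq2\Lambda$. The kernel bound then gives $\|\nabla v\|_{L^1}\leq C\Lambda$. Hence $\|N\|_{L^1}\leq C\Lambda+\|F\|$, and the lemma follows.
\end{proof}

\begin{lem}\label{weighted}
With a constant independent of $\eta\in(0,\frac12]$,
$$
\|N\|^2\leq\int_D\frac{\ell^2|N|^2}{\tau}\leq C(1+\sup\tau)\int\ell^2(\Lambda^2+|\nabla v|^2).
$$
\end{lem}

\begin{proof}
Put $J=\|\nabla(\ell N)\|^2$. By Lemma \ref{torsion}(i) and the inequality $\tau\leq\ell^2$, we have $\|N\|^2\leq\int_D\ell^2|N|^2/\tau\leq J$. Now use the identity
$$
|\nabla(\ell N)|^2=\nabla N\cdot\nabla(\ell^2N)+|\nabla\ell|^2|N|^2,
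$$
together with \eqref{Neq} for $\varphi=\ell^2N$. Since $|\nabla\varphi|\leq\ell|\nabla(\ell N)|+\ell|N|$, we find that
$$
J\leq C(1+\sup\ell)\,\|\ell(\Lambda+|\nabla v|)\|\sqrt J+\tfrac14J.
$$
This gives the asserted bound for $J$.
\end{proof}

If $\|F\|\geq\Lambda$, the proposition follows from Lemma \ref{crude}. We therefore assume that $\|F\|\leq\Lambda$. Then Lemmas \ref{crude} and \ref{torsion}(ii) give
\begin{equation}\label{supt}
\|\nabla v\|\leq C\Lambda,\qquad\sup\tau\leq C\Lambda^2.
\end{equation}
We claim that
\begin{equation}\label{apriori}
\|\nabla v\|^2\leq C\Lambda^2T+C\|F\|^2.
\end{equation}
Suppose first that $\sup\tau\leq\tau_0\leq1$. Lemmas \ref{weighted} and \ref{torsion}(iii), with $\eta=\frac12$, yield
$$
\|N\|^2\leq C\Lambda^2T+C\tau_0\|\nabla v\|^2.
$$
This implies \eqref{apriori} once $\tau_0=\tau_0(M)$ is fixed small enough. If $\sup\tau>\tau_0$, then $T\geq c$, and \eqref{apriori} follows from \eqref{supt}.

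In view of \eqref{apriori}, we may also assume that $\|F\|^2\leq T$. Combining \eqref{supt}, \eqref{apriori} and Lemma \ref{weighted}, and recalling that $T\leq\int\ell^2$, we arrive at
\begin{equation}\label{K12}
\|\nabla v\|^2\leq K_1T,\qquad\int_D\frac{\ell^2|N|^2}{\tau}\leq K_2\int\ell^2.
\end{equation}
Here $K_1=C\Lambda^2\geq1$ and $K_2=C\Lambda^6$ do not depend on $\eta$. It remains to bound $T$ by $\|F\|^2$.

\subsection{The $\Psi$-function}
Fix
$$
\eta=\frac{1}{6\sqrt{K_1}},\qquad A=C_1\eta^{-2d},\qquad\theta=\frac1{2A},
$$
so that $\int\ell^2\leq AT$. Let $n\geq1$ be a parameter to be chosen later. It counts the scales in the transition region. Put $\varepsilon=\theta e^{-n}$ and
$$
\Phi(t)=\min\Bigl(1,\frac1n\log_+\frac t\varepsilon\Bigr).
$$
Define $\Psi=\ell^2\Phi(\tau/\ell^2)$ in $D$, and $\Psi=0$ elsewhere.

The function $(p,q)\mapsto q\Phi(p/q)$ is Lipschitz on the positive quadrant and is at most $p/\varepsilon$. Hence $\Psi\in H_0(D)$. With $S=\{x\in D:\varepsilon<\tau/\ell^2<\theta\}$, we have
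\begin{equation}\label{gradpsi}
\nabla\Psi=\Bigl(\Phi(\tau/\ell^2)-\frac{\chi_S}{n}\Bigr)\nabla(\ell^2)+\frac{\chi_S}{n}\,\frac{\ell^2}{\tau}\nabla\tau
\end{equation}
almost everywhere in $D$.

\begin{lem}\label{psilem}
The following estimates hold:
$$
\int\Psi\geq\frac T2,\qquad\int_S\frac{\ell^2|\nabla\tau|^2}{\tau}\leq2nAT.
$$
\end{lem}

\begin{proof}
Where $\tau\geq\theta\ell^2$ we have $\Psi=\ell^2\geq\tau$. The integral of $\tau$ over the remaining set is at most $\theta\int\ell^2\leq T/2$. This proves the first estimate.

For the second, note that $\int\Psi=\int\nabla\Psi\cdot\nabla\tau$. The coefficient of $\nabla(\ell^2)$ in \eqref{gradpsi} has modulus at most $1$, and $|\nabla(\ell^2)|\leq\ell$. Therefore
$$
\frac1n\int_S\frac{\ell^2|\nabla\tau|^2}{\tau}\leq\int\Psi+\int\ell|\nabla\tau|\leq AT+\sqrt{AT}\sqrt T\leq2AT.
\qedhere
$$
\end{proof}

\subsection{The conclusion of the proof of Proposition \ref{prop2}}
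We test the inequality $\Delta v\geq1$ against $\Psi$. By \eqref{gradpsi},
$$
\int\Psi\leq-\int\nabla\Psi\cdot\nabla v\leq I_1+I_2+I_3,
$$
where
$$
I_1=2\eta\int_D\Phi(\tau/\ell^2)\,\ell|\nabla v|,\quad
I_2=\frac1n\int\ell|\nabla v|,\quad
I_3=\frac1n\int_S\frac{\ell^2|\nabla\tau||\nabla v|}{\tau}.
$$

The first term is small because $\ell$ varies slowly. Using $\Phi^2\leq\Phi$, then \eqref{K12}, and then $T\leq2\int\Psi$, we get
$$
I_1\leq2\eta\Bigl(\int\Psi\Bigr)^{1/2}(K_1T)^{1/2}\leq\frac12\int\Psi.
$$
The second term satisfies $I_2\leq\sqrt{AK_1}\,T/n$. For the third, recall that $\ell^2/\tau\leq1/\varepsilon$ on $S$. By \eqref{K12},
$$
\int_S\frac{\ell^2|\nabla v|^2}{\tau}\leq2K_2AT+\frac2\varepsilon\|F\|^2.
$$
The Cauchy--Schwarz inequality and Lemma \ref{psilem} now give
$$
I_3\leq\frac{2A\sqrt{K_2}}{\sqrt n}\,T+2\Bigl(\frac{AT}{n\varepsilon}\Bigr)^{1/2}\|F\|.
$$

Altogether,
$$
\frac T4\leq\Bigl(\frac{\sqrt{AK_1}}{n}+\frac{2A\sqrt{K_2}}{\sqrt n}\Bigr)T+2\Bigl(\frac{AT}{n\varepsilon}\Bigr)^{1/2}\|F\|.
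$$
Since $A=C\Lambda^{2d}$, the coefficient of $T$ on the right is at most $1/8$ if $n=C\Lambda^{4d+6}$ with $C$ large. For this choice,
$$
T\leq\frac{256A}{\varepsilon}\|F\|^2=512A^2e^n\|F\|^2.
$$
Together with the first inequality in \eqref{K12}, this proves the proposition. \qed

\section{The proof of Proposition \ref{prop3}}\label{rieszsec}

For $s<1$ the flux is not carried by the boundary of $D$, and we argue differently. In the extreme case $P_D\nabla v=0$, the gradient of $v$ is dominated by the distance from $v$ to its maximum, and this forces $v$ to be constant. Constants in this section may depend on $a$ and $L$.

\subsection{Three estimates}
Put $F=P_D\nabla v$, $N=\nabla v-F$ and $g=\kappa G_D\nu$. The equation for $v$, and the equation obtained by differentiating it in $D$, show that
$$
P_Dv=v+g,\qquad N=-\kappa G_D(\nabla\nu).
$$

\begin{lem}\label{three}
We have
$$
|N|\leq Cg,\qquad|N|\leq C\kappa,\qquad\cE(g)=\kappa\int g\nu\leq\|\nabla v\|^2.
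$$
\end{lem}

\begin{proof}
The first inequality holds because $|\nabla\nu|\leq(L/a)\nu$ and $G_D$ preserves order. For the second, note that $\nabla\nu$ is bounded and has mean zero. Hence $\psi=\cL^{-1}\nabla\nu$ is bounded by $C$, and so is $G_D(\nabla\nu)=\psi-P_D\psi$. Finally, $\cE(g)=\kappa\int g\nu=-\cE(v,g)$. Thus $\cE(g)\leq\cE(v)\leq\|\nabla v\|^2$.
\end{proof}

\subsection{The limit}
Suppose that the proposition is false. Then there are $\nu_j$, $D_j$, $v_j$ and $\kappa_j$ satisfying its hypotheses, with
$$
\int v_j=0,\qquad\|\nabla v_j\|=1,\qquad\|F_j\|\to0.
$$
In particular $\|N_j\|\to1$. By Lemma \ref{three}, the numbers $\kappa_j$ are bounded away from zero, and the nonnegative functions $g_j$ are bounded in $H$. After passing to a subsequence, we may assume that $g_j\to g$ in $L^2$, and that $v_j\to v$ weakly in $H^1$ and strongly in $L^2$.

The inequality $|N_j|\leq Cg_j$ shows that $g\neq0$. Since $a\kappa_j\int g_j\leq1$, the numbers $\kappa_j$ are bounded above as well. Passing to the limit in $|\nabla v_j|\leq|F_j|+C\min(g_j,\kappa_j)$, we see that $v$ is Lipschitz and
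\begin{equation}\label{vg}
|\nabla v|\leq Cg\quad\text{almost everywhere.}
\end{equation}

Let $\bar v=\max v$ and $z_j=(v_j-\bar v)_+$. The functions $z_j$ are bounded in $H^1$ and tend to zero in $L^2$. As $s<1$, they tend to zero in $H$. By \eqref{bal},
$$
0\leq a\int P_{D_j}z_j\leq\int z_j\nu_j-\frac{1}{\kappa_j}\cE(g_j,z_j)\longrightarrow0.
$$
The maximum principle gives $v_j+g_j=P_{D_j}v_j\leq\bar v+P_{D_j}z_j$. In the limit,
\begin{equation}\label{gv}
g\leq\bar v-v.
\end{equation}

By \eqref{vg} and \eqref{gv}, the function $\log(\bar v-v+\delta)$ has Lipschitz constant at most $C$ for every $\delta>0$. It takes the value $\log\delta$ somewhere, so $\bar v-v\leq C\delta$ everywhere. Thus $v$ is constant, and \eqref{gv} gives $g=0$. This contradiction proves the proposition. \qed

\section{The gradient flow and the metric slope}\label{flowsec}

Let $W_2$ denote the quadratic Wasserstein distance. By a \emph{bounded solution} of \eqref{flow} we mean a weakly continuous curve of probability densities $\mu(t)$, $t\geq0$, that solves the equation in the sense of distributions, with $\mu$ bounded and $\nabla u$ square integrable on $(0,t)\times M$ for every $t$. For $s=1$ the last condition is automatic.

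\begin{cor}\label{decay}
Let $\nu$ and $\lambda$ be as in Theorem \ref{thm1} (with $\nu\geq a>0$) or as in Theorem \ref{thm2}. Every bounded solution satisfies
$$
E(\mu(t))\leq e^{-2\lambda t}E(\mu(0)),\qquad W_2(\mu(t),\nu)^2\leq\frac2\lambda e^{-2\lambda t}E(\mu(0)).
$$
\end{cor}

\begin{proof}
We first check that $E(t)=E(\mu(t))$ is absolutely continuous, with $E'=-I$. If $s=1$, the curve is locally Lipschitz in $H^{-1}$, and this is the chain rule. If $s<1$, mollify in space. The energy of $\mu_\varepsilon-\nu_\varepsilon$ has derivative $-\int\nabla u_\varepsilon\cdot(\mu\nabla u)_\varepsilon$, and both factors converge in $L^2$ of space and time.

The first estimate now follows from \eqref{PL}. So does the inequality
\begin{equation}\label{length}
-\frac{d}{dt}\sqrt E\geq\sqrt{\lambda/2}\,\sqrt I,
\end{equation}
valid as long as $E>0$. The continuity equation gives $W_2(\mu(t_1),\mu(t_2))\leq\int_{t_1}^{t_2}\sqrt I\,dt$, see \cite{AGS,Erb}. Since $\mu(t_2)\to\nu$ weakly as $t_2\to\infty$, integrating \eqref{length} proves the second estimate.
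\end{proof}

For the rest of the section, let $s=1$ and $0<a\leq\nu\leq b$.

\begin{lem}\label{exist}
Every bounded probability density is the initial value of a bounded solution.
\end{lem}

\begin{proof}
Replace $\nabla u$ in \eqref{flow} by $\nabla e^{\varepsilon\Delta}u$. This field is smooth in $x$ and depends on $\mu$ in a Lipschitz manner, so the modified equation is solved by Picard iteration along characteristics. On a characteristic,
$$
\dot\mu=\mu\,e^{\varepsilon\Delta}(\nu-\mu)\leq b\mu,
$$
and hence $\mu(t)\leq e^{bt}\sup\mu(0)$. On bounded time intervals the potentials are therefore bounded in $W^{2,p}$ for all finite $p$, and Lipschitz in time with values in $H^1$, uniformly in $\varepsilon$. Along a subsequence the fields converge strongly in $L^2$ and the densities converge weak-$*$. The limit solves \eqref{flow}.
\end{proof}

Extend $E$ to all probability measures by $E(\mu)=\frac12\|\mu-\nu\|_{\dot H^{-1}}^2$. This functional is weakly lower semicontinuous. Its metric slope at a measure of finite energy is
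$$
|\partial E|(\mu)=\limsup_{W_2(\mu',\mu)\to0}\frac{(E(\mu)-E(\mu'))_+}{W_2(\mu,\mu')}.
$$

\begin{cor}\label{slope}
Let $\lambda$ be given by \eqref{rate}. Every probability measure $\mu$ of finite energy satisfies
$$
|\partial E|(\mu)^2\geq2\lambda E(\mu).
$$
Moreover, if $h>0$ and $\mu^+$ minimizes $E+W_2(\cdot,\mu)^2/(2h)$, then
$$
E(\mu^+)\leq\frac{E(\mu)}{1+\lambda h}.
$$
\end{cor}

\begin{proof}
We claim that for every $r>0$ there is a probability measure $\mu'$ with
\begin{equation}\label{descent}
W_2(\mu,\mu')\leq r,\qquad\sqrt{E(\mu')}\leq\Bigl(\sqrt{E(\mu)}-r\sqrt{\lambda/2}\Bigr)_+.
\end{equation}
If $\mu$ is a bounded density, follow a solution from Lemma \ref{exist} until $\int_0^t\sqrt I$ reaches $r$, and apply \eqref{length}. If this never happens, take $\mu'=\nu$. For general $\mu$, apply this to the bounded densities $e^{\varepsilon\Delta}\mu$, whose energies tend to $E(\mu)$. Any weak limit of the resulting measures satisfies \eqref{descent}.

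Letting $r\to0$ in \eqref{descent} proves the first assertion. For the second, minimality gives $|\partial E|(\mu^+)\leq W_2(\mu^+,\mu)/h$, see \cite[Lemma 3.1.3]{AGS}. Therefore
$$
E(\mu)\geq E(\mu^+)+\frac{W_2(\mu^+,\mu)^2}{2h}\geq(1+\lambda h)E(\mu^+).
\qedhere
$$
\end{proof}

In particular, the target is the only measure of finite energy at which the metric slope vanishes.

\end{document}
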